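\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2cm, vmargin={3cm, 3cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\sd}{{\sf d}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of correlation decay for U(1) lattice Higgs theory\\ with small mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chatterjee and Yakir~\cite{CY} proved that correlations in the U(1) lattice Yang--Mills--Higgs model decay exponentially, in every dimension $d\ge 2$ and for every mass $m>0$, once the inverse coupling $\beta$ is large. We give a short and elementary proof of their theorem. The model is written exactly as a Gaussian field with a finite range of dependence, reweighted by local factors that are all at least one. A Gaussian integral and a Peierls bound then finish the argument. The proof applies to all bounded local observables, and it allows $m$ to vanish like a power of $\beta$.
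\end{abstract}

\section{Introduction}

This paper concerns the mass gap of an abelian lattice gauge field coupled to a Higgs field of fixed length. Fix $d\ge 2$ and a finite box $\Lambda\subset\bZ^d$, and write $E=E(\Lambda)$ and $P=P(\Lambda)$ for its positively oriented edges and its plaquettes. For $\theta\in\bR^E$ and a plaquette $p$ whose sides, listed counterclockwise, are $e_1,\dots,e_4$, put $\sd\theta_p=\theta_{e_1}+\theta_{e_2}-\theta_{e_3}-\theta_{e_4}$. In the unitary gauge, the action with mass $m>0$ is
\[
\mathcal H_\Lambda(\theta)=\sum_{p\in P}\big[1-\cos(\sd\theta_p)\big]+m\sum_{e\in E}\big[1-\cos(\theta_e)\big]\,.
\]
The \emph{Yang--Mills--Higgs measure} at inverse coupling $\beta>0$, with free boundary conditions, is the probability measure
\begin{equation}\label{eq:YMH}
{\rm d}\mu_\Lambda^{\sf YMH}(\theta)\propto e^{-\beta\mathcal H_\Lambda(\theta)}\,{\rm d}\theta\,,\qquad \theta\in[-\pi,\pi]^E\,.
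\end{equation}
Its expectation and covariance are written $\bE_\Lambda^{\sf YMH}$ and $\Cov_\Lambda^{\sf YMH}$. Throughout, $\alpha=m\beta$ is the Higgs length.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $m>0$ there are $\beta_0,c>0$, depending only on $d$ and $m$, such that the following holds for all $\beta\ge\beta_0$ and all finite boxes $\Lambda\subset\bZ^d$. Let $A,B\subset E$ be non-empty, and let $F,G$ be measurable functions with values in $[-1,1]$ which depend only on the edges in $A$ and in $B$, respectively. Then
\begin{equation}\label{eq:general}
\big|\Cov_\Lambda^{\sf YMH}(F,G)\big|\le 8\,|A|\,e^{-c\dist(A,B)}\,.
\end{equation}
In particular, for all $x,y\in E$,
\begin{equation}\label{eq:two_point}
\Big|\bE_\Lambda^{\sf YMH}[\theta_x\theta_y]-\bE_\Lambda^{\sf YMH}[\theta_x]\,\bE_\Lambda^{\sf YMH}[\theta_y]\Big|\le 8\pi^2e^{-c\dist(x,y)}\,.
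\end{equation}
\end{theorem}

For $\Lambda=\{-n,\dots,n\}^d$, the bound~\eqref{eq:two_point} gives the main theorem of Chatterjee and Yakir~\cite[Theorem~1.1]{CY}. Our contribution is the proof, which assumes nothing beyond basic facts about Gaussian vectors.

\subsection{Related works}

Osterwalder and Seiler~\cite{OS} established a mass gap for~\eqref{eq:YMH} when $\beta$ is small, and also when $\beta$ and $m$ are both large. The phase diagram proposed by Fradkin and Shenker~\cite{FS} indicates that $m$ need not be large, and this was confirmed in~\cite{CY}. That proof, the only earlier one we know of, follows Balaban, Brydges, Imbrie and Jaffe~\cite{BBIJ}. It separates large fields from small ones by smooth cut-offs, applies the Glimm--Jaffe--Spencer interpolation~\cite{GJS} to the Gaussian partition function and to the non-Gaussian correction, and merges the three resulting expansions into one convergent cluster expansion. None of these steps is needed here. On the other hand, we do not obtain a series for the logarithm of the partition function, as~\cite{CY} does. For Gaussian scaling limits of the model and of its non-abelian versions see~\cite{Chatterjee,RYZ}, and for the charged abelian model see~\cite{Forsstrom}.

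Several of our ingredients are classical. Expanding a product $\prod(1+f_a)$ around independent variables is the method of~\cite{OS}. Reading such an expansion as a percolation model when $f_a\ge0$ goes back to Fortuin and Kasteleyn~\cite{FK}. Cancelling disconnected terms by means of Ginibre's duplicate variables~\cite{Ginibre} is a standard route to clustering; see~\cite{GJS,OS}. The periodized Gaussian in Section~\ref{subsec:factors} is Villain's weight~\cite{Villain}.

Gaussian fields of finite range are an established substitute for decoupling expansions, see Brydges, Guadagni and Mitter~\cite{BGM}, and Bauerschmidt~\cite{Bauerschmidt} builds them from polynomials of the lattice operator. Those works write a field as a \emph{sum} of finite-range fields, whereas Lemma~\ref{lem:tilt} below writes it as a small \emph{tilt} of a single one. The nearest relative of this lemma known to us is the change of variables by a localized square root of the covariance in Balaban's renormalization group; see~\cite{Dimock}. From~\cite{CY} we keep the choice of the Proca field as the Gaussian approximation, and the operator $S$ in~\eqref{eq:S}, whose Neumann series is used in~\cite[Lemma~6.1]{CY}.

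\subsection{Idea of the proof}

Replacing $1-\cos t$ by $t^2/2$ in the action gives a massive Gaussian field, the Proca field. Two things make it awkward to perturb around this field: its correlations have infinite range, and the replacement is inaccurate where the field is large.

For the first, we show that the Proca field is obtained from a \emph{finite-range} Gaussian pair $(\phi,\eta)$ by reweighting with $\prod_e e^{\eta_e^2/2}$, where $\eta$ is exponentially small in the range. These factors are at least one. So are the factors that restore the cosines, essentially because $1-\cos t\le t^2/2$. The measure~\eqref{eq:YMH} is therefore a finite-range field reweighted by $\prod_a(1+f_a)$ with $f_a\ge0$. Expanding the product produces a random set of indices, and two observables are correlated only through components of this set which join them. By positivity, such a component can be erased as in the Peierls argument, with no ratio of partition functions to estimate.

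For the second, we bound each $f_a$, at \emph{all} field values, by $\eps\, e^{W_a^2/2}$, where $\eps$ is small and $W$ is a Gaussian vector whose covariance is strictly below the identity. The weight of a component is then controlled by one determinant.

\begin{remark}\label{rem:small_mass}
The proof gives $\beta_0\le C_d(1+1/m)^{2d+3}$; see the end of Section~\ref{subsec:main_proof}. Hence, for $\beta$ large in terms of $d$, correlations decay exponentially whenever $m\ge C_d\,\beta^{-1/(2d+3)}$. For comparison, \cite[Remark~1.2]{CY} indicates an extension to $m\ge 1/\log\beta$.
\end{remark}

\subsection{Notation and terminology}

Let $\widehat E=\{\hat e:e\in E\}$ be a second copy of $E$. The elements of $\cI=P\sqcup E\sqcup\widehat E$ are called \emph{cells}. The \emph{base} of a cell is its lexicographically smallest vertex, and $\dist(a,b)$ is the graph distance in $\bZ^d$ between the bases of $a$ and $b$. (The other usual notions of distance between edges differ from this one by at most $2$, which affects only the prefactor in~\eqref{eq:two_point}.) Each side of a plaquette is within distance $1$ of that plaquette.

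An integer $L\ge1$ will be chosen in Section~\ref{subsec:main_proof}. Two cells, or two sets of cells, \emph{touch} if their distance is at most $8L$. Connected sets of cells and components are defined by this relation. A vertex is the base of at most $2d+\binom d2\le 2d^2$ cells, so every cell touches at most
\[
\Delta=2d^2(16L+1)^d
\]
cells, itself included. Inequalities between symmetric matrices are meant as quadratic forms, and $C_d$ denotes constants that depend only on $d$.

\section{Setting up the positive expansion}

In this section we construct a centered Gaussian vector $Y=(Y_a)_{a\in\cI}$ and random variables $(f_a)_{a\in\cI}$, given by~\eqref{eq:Y} and~\eqref{eq:f} below, with the following properties. The plain symbols $\bE$ and $\Cov$ refer to this Gaussian probability space.

\begin{proposition}\label{prop:rep}
Let $m,\beta>0$ and $L\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $X_1,X_2\subset\cI$ do not touch, then $(Y_a)_{a\in X_1}$ and $(Y_a)_{a\in X_2}$ are independent.
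\item[\textup{(ii)}] Each $f_a$ is a non-negative function of $Y_a$.
\item[\textup{(iii)}] The number $Z=\bE\prod_{a\in\cI}(1+f_a)$ is finite. With $\phi=(Y_e)_{e\in E}$, every bounded measurable $F:\bR^E\to\bR$ which is $2\pi$-periodic in each variable satisfies
\[
\bE_\Lambda^{\sf YMH}[F]=\frac1Z\,\bE\Big[F(\phi)\prod_{a\in\cI}(1+f_a)\Big]\,.
\]
\end{enumerate}
\end{proposition}

\subsection{The Proca field as a tilt of a finite-range field}

Let $K=mI+\sd^*\sd$, acting on $\bR^E$. The \emph{Proca field} is the centered Gaussian vector with covariance $(\beta K)^{-1}$. Its density is proportional to
\begin{equation}\label{eq:proca}
\prod_{p\in P}e^{-\beta(\sd\theta_p)^2/2}\prod_{e\in E}e^{-\alpha\theta_e^2/2}\,.
\end{equation}
A plaquette has four sides and an edge lies in fewer than $2d$ plaquettes, so $|\sd\theta|^2\le 8d\,|\theta|^2$ by Cauchy--Schwarz. Thus $mI\le K\le MI$ with $M=m+8d$, and
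\begin{equation}\label{eq:S}
S=I-K/M\qquad\text{satisfies}\qquad 0\le S\le(1-m/M)\,I\,.
\end{equation}
Consider the positive semi-definite matrices
\[
Q=\frac1{2L}\sum_{0\le k<2L}S^k\,,\qquad D=\frac1{2L}\sum_{0\le j<k<2L}S^j\,.
\]
Summing the geometric series gives
\begin{equation}\label{eq:geometric}
2L\,(I-S)\,Q=I-S^{2L}\,,\qquad (I-S)\,D=I-Q\,.
\end{equation}
Let $\xi$ and $\zeta$ be independent centered Gaussian vectors in $\bR^E$ with covariances $I$ and $D$, and define
\[
\phi=\frac{\sqrt{2L}\,Q\xi+\zeta}{\sqrt{\beta M}}\,,\qquad \eta=S^L\xi\,.
\]
The vector $Y$ is given by
\begin{equation}\label{eq:Y}
Y_p=\sd\phi_p\,,\qquad Y_e=\phi_e\,,\qquad Y_{\hat e}=\eta_e\qquad(p\in P,\ e\in E)\,.
\end{equation}

\begin{lemma}\label{lem:tilt}
Under the probability measure obtained by reweighting with $e^{|\eta|^2/2}$, the vector $\phi$ is the Proca field. Without the reweighting, $\Cov(\phi)\le(\beta K)^{-1}$.
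\end{lemma}

\begin{proof}
We have $|\eta|^2=\langle\xi,S^{2L}\xi\rangle$ and $\|S\|<1$. So the reweighting keeps $\xi$ and $\zeta$ independent centered Gaussians, and its only effect is to increase the covariance of $\xi$ from $I$ to $(I-S^{2L})^{-1}$. In particular, it can only increase the covariance of $\phi$. All our matrices commute, so by~\eqref{eq:geometric} the new covariance of $\phi$ is
\[
\frac{2L\,Q^2(I-S^{2L})^{-1}+D}{\beta M}=\frac{(I-S)^{-1}\big(Q+(I-Q)\big)}{\beta M}=(\beta K)^{-1}\,.\qedhere
\]
\end{proof}

\subsection{The non-Gaussian factors}\label{subsec:factors}

Let $h(t)=t^2/2-(1-\cos t)\ge0$. On plaquettes, the cosine is restored by $u(t)=e^{\beta h(t)}-1\ge0$, since
\begin{equation}\label{eq:u}
e^{-\beta t^2/2}\big(1+u(t)\big)=e^{-\beta(1-\cos t)}\,.
\end{equation}
On edges we must also pass from the line to the circle. Inserting the indicator of $[-\pi,\pi]$ would destroy positivity. Instead, we wrap the Gaussian around the circle and add what is missing. Set $v(t)=0$ for $|t|>\pi$, and
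\begin{equation}\label{eq:v}
v(t)=e^{\alpha t^2/2}\Big[(1+\alpha^{-1})\,e^{-\alpha(1-\cos t)}-\sum_{k\in\bZ}e^{-\alpha(t+2\pi k)^2/2}\Big]\qquad\text{for }|t|\le\pi\,.
\end{equation}

\begin{claim}\label{claim:wrap}
We have $v\ge0$, and for $|t|<\pi$,
\begin{equation}\label{eq:wrap}
\sum_{k\in\bZ}e^{-\alpha(t+2\pi k)^2/2}\big(1+v(t+2\pi k)\big)=(1+\alpha^{-1})\,e^{-\alpha(1-\cos t)}\,.
\end{equation}
\end{claim}

\begin{proof}
The identity restates~\eqref{eq:v}, as $v(t+2\pi k)=0$ for $k\ne0$. For positivity, let $|t|\le\pi$ and note that
\[
(t+2\pi k)^2/2\ge(1-\cos t)+2|k|\qquad\text{for all }k\in\bZ\,.
\]
For $k=0$ this says $h\ge0$, and for $k\neq0$ the left side is at least $\pi^2k^2/2\ge2+2|k|$. It remains to use $\sum_{k\in\bZ}e^{-2\alpha|k|}=1+2/(e^{2\alpha}-1)\le1+\alpha^{-1}$.
\end{proof}

We can now define
\begin{equation}\label{eq:f}
f_p=u(\sd\phi_p)\,,\qquad f_e=v(\phi_e)\,,\qquad f_{\hat e}=e^{\eta_e^2/2}-1\qquad(p\in P,\ e\in E)\,.
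\end{equation}

\subsection{Combining the factors: Proof of Proposition~\ref{prop:rep}}

The entry $S(e,e')$ vanishes if $\dist(e,e')>2$. The covariance matrices of $\phi$ and of $\eta$, and their cross-covariance, are polynomials in $S$ of degree at most $4L-2$, so their entries vanish beyond distance $8L-4$. Hence $Y_a$ and $Y_b$ are uncorrelated when $\dist(a,b)>8L$. As $Y$ is Gaussian, this proves (i). Item (ii) holds because $u,v\ge0$.

For (iii) we may assume $F\ge0$. Since $\prod_e(1+f_{\hat e})=e^{|\eta|^2/2}$, Lemma~\ref{lem:tilt} together with~\eqref{eq:proca} and~\eqref{eq:u} gives
\[
\bE\Big[F(\phi)\prod_{a\in\cI}(1+f_a)\Big]=C\int_{\bR^E}F(\theta)\prod_{p\in P}e^{-\beta(1-\cos\sd\theta_p)}\prod_{e\in E}e^{-\alpha\theta_e^2/2}\big(1+v(\theta_e)\big)\,{\rm d}\theta\,,
\]
where $C\in(0,\infty)$ does not depend on $F$. Both $F$ and the product over plaquettes are $2\pi$-periodic in each variable. Cutting $\bR^E$ into translates of $[-\pi,\pi]^E$ and applying~\eqref{eq:wrap}, we find that the integral equals
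\[
(1+\alpha^{-1})^{|E|}\int_{[-\pi,\pi]^E}F(\theta)\,e^{-\beta\mathcal H_\Lambda(\theta)}\,{\rm d}\theta\,.
\]
Dividing by the case $F=1$ completes the proof.\qed

\section{The Peierls argument}

For $X\subset\cI$ write $f_X=\prod_{a\in X}f_a$, with $f_\emptyset=1$.

\subsection{A condition ensuring decay}

\begin{lemma}\label{lem:peierls}
Suppose that $\bE[f_X]\le q^{|X|}$ for all $X\subset\cI$, where $q=1/(6\Delta^2)$. Then, for $A,B,F,G$ as in Theorem~\ref{thm:main},
\[
\big|\Cov_\Lambda^{\sf YMH}(F,G)\big|\le8\,|A|\,2^{-r}\,,\qquad\text{where } r=\frac{\dist(A,B)}{8L}\,.
\]
\end{lemma}

\begin{proof}
The bound is trivial if $r\le1$, so assume that $A$ and $B$ do not touch. Extend $F$ and $G$ periodically from $[-\pi,\pi)^E$ and evaluate them at $\phi$. Let $Y'$ be an independent copy of $Y$, and mark by a prime the quantities computed from it. Define
\[
g_a=(1+f_a)(1+f_a')-1=f_a+f_a'+f_af_a'\ge0\,,\qquad g_X=\prod_{a\in X}g_a\,,\qquad {\sf w}(X)=\bE[g_X]\,.
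\]
Multiplying out $g_X$ gives
\begin{equation}\label{eq:w}
{\sf w}(X)=\sum_{U\cup V=X}\bE[f_U]\,\bE[f_V]\le(2q+q^2)^{|X|}\le(2\Delta^2)^{-|X|}\,.
\end{equation}
Since $\prod_a(1+g_a)=\sum_Xg_X$, Proposition~\ref{prop:rep}(iii) yields $Z^2=\sum_X{\sf w}(X)$ and
\begin{equation}\label{eq:cov}
\Cov_\Lambda^{\sf YMH}(F,G)=\frac1{2Z^2}\sum_{X\subset\cI}\bE\big[(F-F')(G-G')\,g_X\big]\,.
\end{equation}

Call a connected set of cells a \emph{bridge} if it touches both $A$ and $B$. Suppose that no component of $X$ is a bridge. Let $X_1$ be the union of the components that touch $A$, and let $X_2=X\setminus X_1$. Then $A\cup X_1$ and $B\cup X_2$ do not touch, so by Proposition~\ref{prop:rep}(i) the term of $X$ in~\eqref{eq:cov} equals
\[
\bE\big[(F-F')\,g_{X_1}\big]\cdot\bE\big[(G-G')\,g_{X_2}\big]\,.
\]
This is zero, because exchanging $Y$ and $Y'$ preserves $g_{X_1}$ and changes the sign of $F-F'$.

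Every other $X$ has a bridge $\Gamma$ as a component. Its term is at most $4{\sf w}(X)$ in absolute value, and ${\sf w}(X)={\sf w}(\Gamma)\,{\sf w}(X\setminus\Gamma)$ by independence. For fixed $\Gamma$, the sum of ${\sf w}(X\setminus\Gamma)$ over these $X$ is at most $Z^2$, since all weights are non-negative. Therefore
\[
\big|\Cov_\Lambda^{\sf YMH}(F,G)\big|\le2\sum_{\Gamma\text{ bridge}}{\sf w}(\Gamma)\,.
\]
A bridge has at least $r-1$ cells, and it contains one of the at most $\Delta|A|$ cells that touch $A$. A given cell lies in at most $\Delta^{2k-2}$ connected sets of size $k$, as each of them is traced by a walk of $2k-2$ steps around a spanning tree. By~\eqref{eq:w}, the right side above is at most
\[
2\sum_{k\ge r-1}|A|\,\Delta^{2k-1}(2\Delta^2)^{-k}\le 2\,|A|\sum_{k\ge r-1}2^{-k}\le8\,|A|\,2^{-r}\,.\qedhere
\]
\end{proof}

The hypothesis of Lemma~\ref{lem:peierls} is supplied by the next lemma, whose proof is the subject of Section~\ref{sec:weights}. Set
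\[
\kappa=\frac{m}{15M}\in\Big(0,\frac1{15}\Big)\,.
\]

\begin{lemma}\label{lem:weights}
Let $0<\eps\le1$, and suppose that
\begin{equation}\label{eq:conditions}
e^{-30\kappa L}\le\kappa\eps\qquad\text{and}\qquad\beta\ge\frac1{\kappa^2\eps}\,.
\end{equation}
Then $\bE[f_X]\le(\eps/\sqrt\kappa)^{|X|}$ for all $X\subset\cI$.
\end{lemma}

\subsection{Proof of the main result}\label{subsec:main_proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Delta$ is a polynomial in $L$, we can fix $L=L(d,m)$ so that
\begin{equation}\label{eq:L}
6\Delta^2e^{-30\kappa L}\le\kappa^{3/2}\,.
\end{equation}
Put $\eps=\sqrt\kappa/(6\Delta^2)$ and $\beta_0=6\Delta^2\kappa^{-5/2}$. Then~\eqref{eq:conditions} holds for all $\beta\ge\beta_0$, so $\bE[f_X]\le(6\Delta^2)^{-|X|}$ by Lemma~\ref{lem:weights}. Lemma~\ref{lem:peierls} now gives~\eqref{eq:general} with $c=(\log2)/(8L)$. Taking $F=\theta_x/\pi$ and $G=\theta_y/\pi$ gives~\eqref{eq:two_point}.
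\end{proof}

To justify Remark~\ref{rem:small_mass}, note that~\eqref{eq:L} holds with $L=\lceil C_d\,\kappa^{-1}\log(1/\kappa)\rceil$. For this choice $\beta_0\le C_d\,\kappa^{-2d-3}$, and $1/\kappa=15(1+8d/m)$.

\section{Bounding the weights}\label{sec:weights}

Only Lemma~\ref{lem:weights} is left to prove, and we assume its hypotheses throughout this section. Rescale $Y$ to the centered Gaussian vector $W=(W_a)_{a\in\cI}$ given by
\[
W_p=\sqrt{(1+\kappa)\beta}\;\sd\phi_p\,,\qquad W_e=\sqrt{4\alpha/5}\;\phi_e\,,\qquad W_{\hat e}=\eta_e/\sqrt\eps\,.
\]
Compared with the Proca density~\eqref{eq:proca}, this spends a fraction $\kappa$ too much on plaquettes, but saves one fifth of the mass term.

\subsection{A pointwise bound}

\begin{claim}\label{claim:pointwise}
For every $a\in\cI$ we have $f_a\le\eps\,e^{W_a^2/2}$.
\end{claim}

\begin{proof}
We use $e^s-1\le se^s$ and $1+s^2/2\le e^s$ for $s\ge0$, as well as $h(t)\le t^4/24$.

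For plaquettes, write $s=\beta t^2$. Since $h(t)\le t^2/2$,
\[
u(t)\le\beta h(t)\,e^{\beta h(t)}\le\frac{s^2}{24\beta}\,e^{s/2}\le\frac1{3\kappa^2\beta}\,e^{(1+\kappa)s/2}\le\eps\,e^{(1+\kappa)s/2}\,.
\]

For edges, we may assume $|t|\le\pi$, and we write $s=\alpha t^2$. In this range $1-\cos t\ge2t^2/\pi^2\ge t^2/5$, so $h(t)\le3t^2/10$. Dropping the terms $k\neq0$ in~\eqref{eq:v}, we get
\[
v(t)\le(1+\alpha^{-1})\,e^{\alpha h(t)}-1\le\big(\alpha^{-1}+\alpha h(t)\big)e^{\alpha h(t)}\le\frac1\alpha\Big(1+\frac{s^2}{24}\Big)e^{3s/10}\le\frac9\alpha\,e^{2s/5}\,.
\]
Here $9/\alpha\le\eps$, because $\alpha=15M\kappa\beta\ge9\kappa^2\beta$.

Finally, $f_{\hat e}=e^{\eps W_{\hat e}^2/2}-1\le\eps\big(e^{W_{\hat e}^2/2}-1\big)$ by convexity of the exponential.
\end{proof}

\subsection{Stability}

\begin{claim}\label{claim:stability}
We have $\Cov(W)\le(1-\kappa)I$.
\end{claim}

\begin{proof}
Write $W=(T\phi,\eta/\sqrt\eps)$, where $T\theta=\big(\sqrt{(1+\kappa)\beta}\,\sd\theta,\sqrt{4\alpha/5}\,\theta\big)$. Since $\frac m5I=3\kappa MI\ge3\kappa K$,
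\[
T^*T=\beta\Big((1+\kappa)\,\sd^*\sd+\frac{4m}5I\Big)\le\beta\Big((1+\kappa)K-\frac m5I\Big)\le(1-2\kappa)\,\beta K\,.
\]
In other words, $\|T(\beta K)^{-1/2}\|^2\le1-2\kappa$. By Lemma~\ref{lem:tilt}, it follows that
\[
\Cov(T\phi)\le T(\beta K)^{-1}T^*\le(1-2\kappa)I\,.
\]
Next, $\|S\|\le1-15\kappa\le e^{-15\kappa}$ by~\eqref{eq:S}, so~\eqref{eq:conditions} gives $\Cov(\eta/\sqrt\eps)=S^{2L}/\eps\le\kappa I$. Hence, for $z=(z_1,z_2)\in\bR^{P\sqcup E}\times\bR^{\widehat E}$, the triangle inequality in $L^2$ and Cauchy--Schwarz give
\[
\big(\bE\langle z,W\rangle^2\big)^{1/2}\le\sqrt{1-2\kappa}\,|z_1|+\sqrt\kappa\,|z_2|\le\sqrt{1-\kappa}\,|z|\,.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weights}}

Let $\Sigma_X$ be the covariance matrix of $(W_a)_{a\in X}$. By Claim~\ref{claim:stability}, its $|X|$ eigenvalues lie in $[0,1-\kappa]$. Claim~\ref{claim:pointwise} and a Gaussian integration then give
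\[
\bE[f_X]\le\eps^{|X|}\,\bE\exp\Big(\frac12\sum_{a\in X}W_a^2\Big)=\eps^{|X|}\det(I-\Sigma_X)^{-1/2}\le\Big(\frac\eps{\sqrt\kappa}\Big)^{|X|}\,.
\]
This proves the lemma, and with it Theorem~\ref{thm:main}.\qed

\end{document}
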